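# The sample complexity of covariance selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Gaussian graphical model with $p$ variables and $m$ parameters on an arbitrary graph $G$. We prove that maximum likelihood attains the minimax Kullback–Leibler rate $m/n$ as soon as $n\ge C\min\{\sqrt m,\ \mathrm{tw}(G)+1+\log p\}$, where $\mathrm{tw}$ is treewidth. No assumption is made on the eigenvalues of the true covariance. The $\sqrt m$ bound holds for every linear concentration model. Conversely, below a Colin de Verdière parameter of $G$, every estimator has infinite worst-case risk. For lattices and random cubic graphs the two thresholds match at order $\sqrt p$. A modification of the plug-in estimator of Vogel and Tyler attains the same upper bound for all elliptical distributions, without moment assumptions and with $n\ll p$ allowed.

## 1. Introduction

Let $L$ be an $m$-dimensional subspace of the symmetric matrices $\mathrm{Sym}_p$. We observe independent $x_1,\dots,x_n\sim N(0,K^{-1})$, where $K\in L$ is positive definite. With $S=n^{-1}\sum_i x_ix_i^T$, the maximum likelihood estimator (MLE) is
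$$\hat K(S)=\operatorname*{argmin}_{M\in L,\ M\succ0}\ \{\operatorname{tr}(MS)-\log\det M\}.$$
Dempster's covariance selection model [10] for a graph $G=([p],E)$ takes $L=L_G$, the matrices supported on the diagonal and on $E$. Then $m=p+|E|$. An unknown mean costs one observation, so we take it to be zero.

Put $D(M)=\operatorname{tr}(M-I)-\log\det M$. We use Stein's loss
$$\ell(K,\hat K)=D(K^{-1/2}\hat KK^{-1/2})=2\,\mathrm{KL}\big(N(0,K^{-1})\,\|\,N(0,\hat K^{-1})\big),$$
which is invariant under linear changes of coordinates. Define the minimax risk
$$\mathcal R_n(G)=\inf\{\rho:\ \text{some estimator has }\mathbb P_K(\ell\le\rho)\ge 3/4\text{ for all }0\prec K\in L_G\}.$$
Estimators may be randomized and may take any positive definite value. We ask how many observations are needed to fit the model accurately.

### Previous results

*Existence.* The number of observations needed for the MLE to exist has been studied extensively [2, 3, 13, 24]. It is at most $\mathrm{tw}(G)+1$, at most $4$ for planar graphs, and at most $d+1$ for graphs of maximum degree $d$. These results do not bound the error.

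*Accuracy.* For decomposable graphs the MLE is explicit and is covered by Wishart theory [18]. For other graphs, general likelihood theory [19, 20] needs $n$ at least of order $m$. Devroye, Mehrabian and Reddad [11] determined the total variation minimax rate $\min\{1,\sqrt{m/n}\}$ for every graph, which is also informative only for $n\gtrsim m$. High-dimensional analyses such as [21, 22, 30] assume bounded eigenvalues or incoherence. The results I know without such assumptions concern recovery of the graph or special subclasses of precision matrices [15, 23].

*Elliptical data.* Vogel and Fried [26] and Vogel and Tyler [27] replace $S$ by a robust affine equivariant scatter matrix. Their theory is asymptotic with $p$ fixed, and these estimators need $n>p$. Lau and Ramachandran [16] proved optimal finite-sample bounds for Tyler's estimator with no graph, for $n\gtrsim p$.

### New results

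Throughout, $c$ and $C$ denote positive absolute constants unless stated otherwise. Put
$$k(G)=\min\{\sqrt m,\ \mathrm{tw}(G)+1+\log p\}.$$
In Theorems 1 and 4, $k=\sqrt m$ for a general space $L$, and $k=k(G)$ for $L=L_G$.

**Theorem 1.** *Let $K\in L$ be positive definite, $z\ge1$ and $n\ge Cz^2k$. With probability at least $1-e^{-z}$, the MLE exists and*
$$\ell(K,\hat K)\le Cz^2\,\frac mn .$$

**Theorem 2.** *For every graph $G$ and every $n\ge k(G)$, we have $\mathcal R_n(G)\ge c\,m/n$. Hence $\mathcal R_n(G)\asymp m/n$ for all $n\ge Ck(G)$.*

The next theorem uses two known graph parameters.

- $\nu(G)$ is the largest corank of a positive semidefinite $A\in L_G$ such that every quadratic form on $\ker A$ is the restriction of an element of $L_G$ (the Strong Arnold Property). This is van der Holst's version $\nu^=$ [14] of a parameter of Colin de Verdière [7].
- The Gram dimension $\mathrm{gd}(G)$ is the least $n$ such that every positive semidefinite matrix agrees, on the diagonal and on $E$, with a positive semidefinite matrix of rank at most $n$.

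Both are minor-monotone, and $\nu\le\mathrm{gd}\le\mathrm{tw}+1$ [14, 17].

**Theorem 3.** *If $n<\nu(G)$, then $\inf_K\mathbb P_K(\ell\le\rho)=0$ for every estimator and every $\rho<\infty$. In particular $\mathcal R_n(G)=\infty$. If $n\ge\mathrm{gd}(G)$, then $\mathcal R_n(G)<\infty$.*

**Corollary.**

1. *For the lattice $\{1,\dots,s\}^d$ with fixed $d\ge2$, and with high probability for a random cubic graph,*
$$\mathcal R_n=\infty\quad(n<c\sqrt p),\qquad \mathcal R_n\asymp p/n\quad(n\ge C\sqrt p).$$
*The constants may depend on $d$.*
2. *For planar graphs, or graphs excluding any fixed minor $H$, we have $\mathcal R_n=\infty$ for $n<c_H\,\mathrm{tw}(G)$, and $\mathcal R_n\asymp m/n$ for $n\ge C(\mathrm{tw}(G)+1+\log p)$.*
3. *For every graph, the least $n$ with $\mathcal R_n(G)<\infty$ lies between $c\,\mathrm{tw}(G)^{1/10}$ and $\mathrm{tw}(G)+1$.*

On the square grid, for example, the MLE exists from three observations, and general likelihood theory applies from about $p$ observations. The true sample complexity is $\sqrt p$. From that point on, the loss per variable is of order $1/n$.

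Finally, consider centred elliptical data $x_i=s_iK^{-1/2}\theta_i$. Here the $\theta_i$ are independent and uniform on the sphere, and the $s_i$ are arbitrary nonzero scalars. For i.i.d. elliptical data with a density and unknown centre, use differences of disjoint pairs.

Fix any $u=\min\{p,\lfloor c_0n\rfloor\}$ coordinates, and let $x_i'\in\mathbb R^u$ be the corresponding subvectors. Let $\hat V$ be their Tyler estimator, that is, the solution (up to scale) of $\hat V=\frac un\sum_i x_i'x_i'^T/(x_i'^T\hat V^{-1}x_i')$. Set
$$S^\sharp=\frac un\sum_{i=1}^n\frac{x_ix_i^T}{x_i'^T\hat V^{-1}x_i'}.$$

**Theorem 4.** *For each $\delta>0$ there are $c_0,C_\delta>0$ such that the following holds. If $0\prec K\in L$ and $n\ge C_\delta k$, then with probability at least $1-\delta$ the estimator $\hat K(S^\sharp)$ exists and*
$$\inf_{a>0}\ell\big(K,a\hat K(S^\sharp)\big)\le C_\delta\,\frac mn .$$

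The factor $a$ appears because the scale of $K$ is not identifiable. When $u=p$ we have $S^\sharp=\hat V$, so the estimator is exactly the plug-in Tyler estimator of [27].

**Remark.** It was expected in [27] that the Gaussian existence results extend to graphical $M$-estimators. For $M$-estimators defined by maximization this fails, which is why we use $S^\sharp$. Let $G$ be connected and put $A=\sum_{ij\in E}v_{ij}v_{ij}^T$, where $v_{ij}=e_i/x_{1i}-e_j/x_{1j}$. Then $A\in L_G$ and $\ker A=\mathbb Rx_1$. Along $M=I+sA$, the centred Student $t_d$ criterion satisfies
$$n\log\det M-(p+d)\sum_i\log(d+x_i^TMx_i)\ \ge\ \big(p+d-n(d+1)\big)\log s-O(1).$$
It therefore has no maximizer when $n<(p+d)/(d+1)$, even if $G$ is a path.

## 2. Reduction to a deviation inequality

Write $\langle A,B\rangle=\operatorname{tr}A^TB$, and let $\|\cdot\|$ and $\|\cdot\|_F$ be the operator and Frobenius norms.

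Factor the true precision matrix as $T_0^TT_0$, with $T_0$ upper triangular with positive diagonal. Replace $x_i$ by $z_i=T_0x_i$ and $L$ by the *whitened space* $T_0^{-T}LT_0^{-1}$. The truth is now $I$. Let $Z$ be the standard Gaussian $p\times n$ matrix with columns $z_i$, and put $\xi=ZZ^T/n-I$. For $r>0$ define
$$\mathcal B_r=\{\Delta\in L:\ I+\Delta\succ0,\ D(I+\Delta)\le r\},\qquad |M|_r=\sup_{\Delta\in\mathcal B_r}|\langle\Delta,M\rangle|.$$
The set $\mathcal B_r$ is a compact convex neighbourhood of $0$ in $L$.

**Lemma 5.** *If $I\in L$ and $|S-I|_r<r$, then $\hat K(S)$ exists and $D(\hat K(S))\le r$.*

*Proof.* The objective at $I+\Delta$ minus the objective at $I$ equals $D(I+\Delta)+\langle\Delta,S-I\rangle$. This function is strictly convex, vanishes at $0$, and is positive on the relative boundary of $\mathcal B_r$. Its global minimizer therefore lies in $\mathcal B_r$. ∎

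**Proposition 6.** *For all $r>0$ and $n\ge k$,*
$$\mathbb E|\xi|_r\le C\big(\sqrt{rm/n}+r\sqrt{k/n}\big)\tag{1}$$
*in each of the following cases:*

*(a) $L$ is any $m$-dimensional space and $k=\sqrt m$;*

*(b) $L$ is a whitened $L_G$ and $k=\mathrm{tw}(G)+1+\log p$.*

*Proof of Theorem 1.* The variable $|\xi|_r$ is a seminorm of a Gaussian chaos of degree two. By hypercontractivity, its $L^z$ norm is at most $Cz\,\mathbb E|\xi|_r$ [8, §3.2]. So $|\xi|_r\le eCz\,\mathbb E|\xi|_r$ with probability at least $1-e^{-z}$. Take $r=C_1z^2m/n$ and $n\ge C_1z^2k$, with $C_1$ large. By (1) the bound is less than $r$, and Lemma 5 applies. ∎

We record two tools. For $\lambda>-1$,
$$\lambda-\log(1+\lambda)\ge\tfrac14\min\{\lambda^2,|\lambda|\},\qquad \lambda-\log(1+\lambda)\ge(\sqrt{1+\lambda}-1)^2.\tag{2}$$
Split $\Delta\in\mathcal B_r$ into its spectral parts with eigenvalues at most $1$ and above $1$. The first has Frobenius norm at most $2\sqrt r$. The second is positive semidefinite with trace at most $4r$. Hence
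$$|M|_r\le2\sqrt r\,\|M\|_F+4r\|M\|.\tag{3}$$
Second, for a fixed orthogonal projection $P$ of rank $d$ and any $x\ge0$, the standard covariance bound [25, §4.6] is
$$\mathbb P\Big(\|P\xi P\|>C\Big(\sqrt{\tfrac{d+x}n}+\tfrac{d+x}n\Big)\Big)\le2e^{-x}.\tag{4}$$

## 3. The square-root bound

In (3) we may replace $\xi$ by its projection onto $L$. This projection has Frobenius norm of order $\sqrt{m/n}$. Its operator norm can be just as large, as happens for a star graph, and then (3) is useful only for $n\gtrsim m$. We show that this obstruction can always be confined to $\sqrt m$ dimensions.

### 3.1 Reweighting

The next lemma is a noncommutative analogue of the leverage-reducing reweighting of Cohen et al. [6]. Its proof uses a log-determinant potential, as in frame and operator scaling.

**Lemma 7.** *Let $\dim L=m$ and $t>0$. There is a symmetric $R$ with $0\preceq R\preceq I$ and $\operatorname{rank}(I-R)\le m/t$ such that an orthonormal basis $(A_a)$ of $RLR$ satisfies $\sum_aA_a^2\preceq tI$.*

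*Proof.* For a positive semidefinite operator $\mathcal P$ on $\mathrm{Sym}_p$, let $\tau(\mathcal P)=\mathbb E X^2$, where $X$ is a centred Gaussian element of $\mathrm{Sym}_p$ with covariance $\mathcal P$. The map $\tau$ is linear and monotone, and $\operatorname{tr}\tau(\mathcal P)=\operatorname{tr}\mathcal P$. If $\mathcal P$ projects onto the span of orthonormal $A_a$, then $\tau(\mathcal P)=\sum_aA_a^2$.

Fix a basis $B_1,\dots,B_m$ of $L$ and $\varepsilon>0$. Let $\Gamma(W)_{ab}=\operatorname{tr}(WB_aWB_b)$, and minimize
$$f(W)=\log\det(\varepsilon I+\Gamma(W))-2t\log\det W\qquad\text{over }0\prec W\preceq I.$$
The minimum is attained, since $f\to\infty$ as $\det W\to0$. At a minimizer define
$$R=W^{1/2},\qquad Jc=\sum_ac_aRB_aR\quad(c\in\mathbb R^m),\qquad \mathcal P=J(\varepsilon I+J^*J)^{-1}J^*.$$
Then $\Gamma(W)=J^*J$, $0\preceq\mathcal P\preceq\mathrm{Id}$ and $\operatorname{tr}\mathcal P\le m$. For symmetric $Y$, direct differentiation gives
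$$\frac d{ds}\Big|_{s=0}f\big(R(I+sY)R\big)=2\langle Y,\tau(\mathcal P)-tI\rangle .$$
This derivative is nonnegative whenever the perturbation is feasible for small $s>0$.

Every $Y=-xx^T$ is feasible, so $\tau(\mathcal P)\preceq tI$. The projection $Y$ onto the range of $I-W$ is also feasible, so
$$t\operatorname{rank}(I-R)\le\langle Y,\tau(\mathcal P)\rangle\le m.$$

Let $\varepsilon\to0$ along a sequence on which $R$ and $\mathcal P$ converge. Both bounds pass to the limit. The operator $(\mathrm{Id}-\mathcal P)J=\varepsilon J(\varepsilon I+J^*J)^{-1}$ has norm at most $\sqrt\varepsilon/2$. So the limiting $\mathcal P$ fixes $RLR$ pointwise, and therefore dominates the projection onto $RLR$. Monotonicity of $\tau$ finishes the proof. ∎

### 3.2 A dimension-free norm bound

Call a random symmetric matrix $M$ *$s$-regular* if
$$\mathbb E\,e^{\langle B,M\rangle}\le e^{2s\|B\|_F^2}\qquad\text{for all symmetric }B\text{ with }\|B\|_F\le1/4.$$
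If $Y$ is a standard Gaussian matrix with $s$ columns, then $YY^T-sI$ is $s$-regular, because $-\frac12\log(1-2\lambda)-\lambda\le2\lambda^2$ for $|\lambda|\le1/4$. Regularity is preserved by compression $M\mapsto QMQ$ with an orthogonal projection $Q$. By Jensen's inequality, it is also preserved by conditional expectation.

The next proof uses the PAC-Bayesian method of Catoni and Giulini [4], with a truncation as in Zhivotovskiy [29].

**Lemma 8.** *Let $t\ge1$. Let $(A_a)$ be at most $t^2$ orthonormal symmetric matrices with $\sum_aA_a^2\preceq tI$, and let $M$ be $s$-regular. Then $H=\sum_a\langle A_a,M\rangle A_a$ satisfies*
$$\mathbb E\|H\|_F^2\le4st^2,\qquad \mathbb E\|H\|\le C(\sqrt{st}+t).$$

*Proof.* Expanding the regularity condition at $B=0$ gives $\mathbb E\langle A_a,M\rangle^2\le4s$. This proves the first bound.

Put $b(x,y)=\sum_a(x^TA_ay)A_a$, so that $x^THy=\langle b(x,y),M\rangle$. Fix unit vectors $x,y$. By Bessel's inequality, $\|b(x,y)\|_F\le1$. Let $g,h$ be independent $N(0,I/t)$ vectors, with joint law $\pi$. Each of
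$$\|b(g,y)\|_F^2,\qquad\|b(x,h)\|_F^2,\qquad\|b(g,h)\|_F^2$$
has mean at most $1$. So the event $\mathcal E$ that their sum is at most $6$ has probability at least $1/2$. On $\mathcal E$ we have $\|b(x+g,y+h)\|_F\le1+\sqrt{18}<6$.

Let $\mu$ be the law of $(x+g,y+h)$ given $\mathcal E$. The event $\mathcal E$ is invariant under $g\mapsto-g$ and under $h\mapsto-h$ separately. Therefore
$$\int b\,d\mu=b(x,y),\qquad \mathrm{KL}(\mu\|\pi)=t-\log\mathbb P(\mathcal E)\le t+\log2 .$$

For $0<\lambda\le1/24$ define, as a function on $\mathbb R^p\times\mathbb R^p$,
$$F=\big(\lambda\langle b,M\rangle-72s\lambda^2\big)\mathbf 1\{\|b\|_F\le6\}.$$
Regularity gives $\mathbb Ee^F\le1$ at every point. The Donsker–Varadhan inequality $\int F\,d\mu\le\mathrm{KL}(\mu\|\pi)+\log\int e^Fd\pi$ yields
$$\lambda\,x^THy\le72s\lambda^2+t+\log2+\log\int e^Fd\pi .$$
The last term does not depend on $x,y$, and its mean is at most $0$. Take the supremum over $x,y$, take expectations, and choose $\lambda=\frac1{24}\min\{1,\sqrt{t/s}\}$. ∎

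### 3.3 Proof of Proposition 6(a)

Apply Lemma 7 with $t=\sqrt m$. Split $\mathbb R^p$ into $\ker(I-R)$, called block 1, and its orthogonal complement, called block 2. The second block has dimension $u\le t$. We identify a block of a matrix with its extension by zeros.

Suppose $M$ is $s$-regular and supported on block $(1,1)$. Then $M=RMR$. Let $H$ be the projection of $M$ onto $RLR$. For $\Delta\in L$,
$$\langle\Delta,M\rangle=\langle R\Delta R,M\rangle=\langle R\Delta R,H\rangle=\langle\Delta,RHR\rangle .$$
Since $R$ is a contraction, (3) and Lemma 8 give
$$\mathbb E|M|_r\le C\big(\sqrt{rsm}+r\sqrt{st}+rt\big).\tag{5}$$

We bound the three terms of
$$\langle\Delta,\xi\rangle=\langle\Delta_{11},\xi_{11}\rangle+\langle\Delta_{22},\xi_{22}\rangle+2\langle\Delta_{12},\xi_{12}\rangle .$$

*Block $(1,1)$.* Apply (5) to $M=n\xi_{11}$ with $s=n\ge t$. This gives the bound (1). If $u=0$ we are done.

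*Block $(2,2)$.* We have $\mathbb E\|\xi_{22}\|_F^2=u(u+1)/n\le2m/n$. By (4), $\mathbb E\|\xi_{22}\|\le C\sqrt{t/n}$. Now apply (3).

*Block $(1,2)$.* Given the block-2 coordinates of the data, $\xi_{12}$ has independent centred Gaussian rows with covariance $(I+\xi_{22})/n$. Increasing the covariance of a centred Gaussian vector increases the mean of any seminorm. Since $\mathbb E\|I+\xi_{22}\|\le C$, it suffices to prove
$$\mathbb E\sup_{\Delta\in\mathcal B_r}|\langle\Delta_{12},Y\rangle|\le C\sqrt{r(m+rt)}\tag{6}$$
for a standard Gaussian $(p-u)\times u$ matrix $Y$.

Let $Y_0$ be the projection of $Y$ onto $\{\Delta_{12}:\Delta\in L\}$, a space of dimension at most $m$. For $N=I+\Delta$ with $\Delta\in\mathcal B_r$, the Schur complement formula gives
$$D(N)=D(N_{11})+D(N_{22}-N_{21}N_{11}^{-1}N_{12})+\|N_{11}^{-1/2}\Delta_{12}\|_F^2 .$$
So the last term is at most $r$. By Cauchy–Schwarz,
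$$\langle\Delta_{12},Y\rangle^2=\langle\Delta_{12},Y_0\rangle^2\le r\,\langle N_{11},Y_0Y_0^T\rangle\le r\big(\|Y_0\|_F^2+|Y_0Y_0^T|_r\big).\tag{7}$$

Put $\Lambda=\mathbb EY_0Y_0^T$. The matrices $Y_0$ and $Y-Y_0$ are independent and centred. Hence $0\preceq\Lambda\preceq uI$, $\operatorname{tr}\Lambda\le m$, and
$$Y_0Y_0^T-\Lambda=\mathbb E[\,YY^T-uI\mid Y_0\,].$$
This matrix is therefore $u$-regular, and it is supported on block $(1,1)$. Apply (5) to it and (3) to $\Lambda$:
$$\mathbb E|Y_0Y_0^T|_r\le C(\sqrt{rum}+rt)\le C'(m+rt).$$
Also $\mathbb E\|Y_0\|_F^2\le m$. Thus (7) implies (6). ∎

## 4. The treewidth bound

*Proof of Proposition 6(b).* Choose a chordal supergraph of $G$ with clique number $\mathrm{tw}(G)+1$. Label the vertices in a perfect elimination order; relabelling only rotates the whitened space. Let $C_i$ be the clique consisting of $i$ and its later neighbours.

Every positive definite element of $L_G$ factors as $T^TT$, where $T$ is upper triangular with positive diagonal and row $i$ is supported on $C_i$. So each $\Delta\in\mathcal B_r$ can be written as
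$$I+\Delta=(I+H)^T(I+H),\qquad I+H=TT_0^{-1}.$$
Put $W_i=T_0^{-T}\mathbb R^{C_i}$. This space does not depend on $\Delta$, lies in $\operatorname{span}(e_i,\dots,e_p)$, and has dimension at most $\mathrm{tw}(G)+1$. It contains $e_i$, as one sees by taking $T=T_0$. Hence the $i$th row $h_i$ of $H$ lies in $W_i$. Since $\log(1+H_{ii})\le H_{ii}$,
$$\|H\|_F^2\le D(I+\Delta)\le r .$$

Write $h_i=H_{ii}e_i+g_i$, and let $Z_i\in\mathbb R^n$ be the $i$th row of $Z$. Then
$$\langle\Delta,\xi\rangle=\sum_ih_i^T\xi h_i+2\sum_iH_{ii}\xi_{ii}+\frac2nM_\Delta,\qquad M_\Delta=\sum_i\langle Z_i,Z^Tg_i\rangle.\tag{8}$$

Let $\epsilon=\max_i\|P_{W_i}\xi P_{W_i}\|$. By (4) and a union bound, $\mathbb E\epsilon\le C\sqrt{k/n}$. Uniformly in $\Delta$, the first term of (8) is at most $r\epsilon$ in absolute value. The second is at most $2(r\sum_i\xi_{ii}^2)^{1/2}$, whose mean is at most $2\sqrt{2rm/n}$.

For the third term we use a net. Take a maximal $\frac12$-separated subset $\mathcal N$ of $\mathcal B_r$, in the norm on $L$ whose unit ball is $\operatorname{conv}(\mathcal B_r\cup-\mathcal B_r)$. By volume comparison, $|\mathcal N|\le5^m$. Since $\langle\Delta,\xi\rangle$ is linear in $\Delta$,
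$$|\xi|_r\le2\max_{\Delta\in\mathcal N}|\langle\Delta,\xi\rangle| .$$
It therefore remains to bound $M_\Delta$ on $\mathcal N$.

For fixed $\Delta$, the vector $Z^Tg_i$ depends only on $Z_{i+1},\dots,Z_p$. Integrating out $Z_1,Z_2,\dots$ in turn gives
$$\mathbb E\exp\big(\pm\lambda M_\Delta-\lambda^2V_\Delta/2\big)=1,\qquad V_\Delta=\sum_i\|Z^Tg_i\|^2\le nr(1+\epsilon).$$
Sum over $\mathcal N$ and both signs, and apply Jensen's inequality:
$$\mathbb E\max_{\Delta\in\mathcal N}|M_\Delta|\le\frac{\log(2\cdot5^m)}\lambda+\frac{\lambda nr(1+\mathbb E\epsilon)}2 .$$
With $\lambda=\sqrt{m/(nr)}$ this is at most $C\sqrt{mnr}$, which proves (1). ∎

## 5. Elliptical distributions

We use Theorem 1.1 of Lau and Ramachandran [16], which states the following. Let $\varepsilon\le c$, and take $n\ge Cu/\varepsilon^2$ samples from a centred elliptical law in $\mathbb R^u$ with shape $V$. With probability at least $1-e^{-c\varepsilon^2n}$, Tyler's estimator exists and, suitably scaled, satisfies $\|I-V^{1/2}\hat V^{-1}V^{1/2}\|\le\varepsilon$.

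*Proof of Theorem 4.* Below, $A_\delta$ denotes constants that depend on $\delta$ but not on $c_0$.

The matrix $S^\sharp$ is unchanged when the $x_i$ are rescaled individually. After whitening, we may thus assume that the observations are
$$y_i=z_i\quad\text{if }u<p,\qquad y_i=\sqrt p\,z_i/\|z_i\|\quad\text{if }u=p .$$
Then $S^\sharp$ becomes $n^{-1}\sum_iw_iy_iy_i^T$, where
$$w_i=\frac u{(Oy_i)^TV^{1/2}\hat V^{-1}V^{1/2}(Oy_i)} .$$
Here $V$ is the shape of the $x_i'$, and $O$ is a fixed $u\times p$ matrix with orthonormal rows.

*The weights are nearly equal.* Apply the quoted theorem with $\varepsilon=A_\delta\sqrt{u/n}$, which is allowed when $c_0$ is small. If $u=p$, then $\|Oy_i\|^2=u$ exactly. If $u<p$, then $u=\lfloor c_0n\rfloor$ and $c_0<m/n$. In that case chi-square concentration gives
$$\max_i\big|\|Oy_i\|^2/u-1\big|\le\sqrt{c_0}$$
with probability at least $1-\delta/4$, once $n$ is large in terms of $c_0$ and $\delta$.

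Multiplying $S^\sharp$ by a scalar only rescales the estimator, so we normalize $\sum_iw_i=n$. In both cases, with probability at least $1-\delta/2$,
$$\max_i|w_i-1|\le\eta:=A_\delta\min\{\sqrt{c_0},\sqrt{m/n}\}\le1 .$$

*The deviation bound is stable under such weights.* On this event,
$$|S^\sharp-I|_r\le\Big|\frac1n\sum_iy_iy_i^T-I\Big|_r+\eta\,\Phi,\qquad\Phi=\sup_{\Delta\in\mathcal B_r}\frac1n\sum_i|\langle\Delta,y_iy_i^T-I\rangle| .$$
For Gaussian $y_i$, symmetrization, the contraction principle and desymmetrization give
$$\mathbb E\Phi\le\sup_{\Delta\in\mathcal B_r}\mathbb E|\langle\Delta,z_1z_1^T-I\rangle|+8\,\mathbb E|\xi|_r\le\sqrt2\,(2\sqrt r+4r)+8\,\mathbb E|\xi|_r .$$
For spherical $y_i$ we have $y_iy_i^T=\mathbb E[z_iz_i^T\mid z_i/\|z_i\|]$. By Jensen's inequality, both terms then have mean at most their Gaussian mean.

Markov's inequality and (1) now give, with probability at least $1-\delta$,
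$$|S^\sharp-I|_r\le A_\delta\big(\sqrt{rm/n}+r\sqrt{k/n}+r\sqrt{c_0}\big).$$
Choose $c_0$ small. Then take $r=C_\delta m/n$ and $n\ge C_\delta k$ with $C_\delta$ large. The right side is less than $r$, and Lemma 5 applies. ∎

## 6. The rate is optimal

*Proof of Theorem 2.* Write $k=k(G)$, and note that $\log p\le k\le n$.

We use the following form of Fano's inequality. Suppose a prior $\pi$ on the model satisfies
$$n\,\mathbb E_\pi\mathrm{KL}\big(N(0,K^{-1})\|N(0,I)\big)\le C_0m,\qquad\sup_{\hat K\succ0}\pi\{\ell(K,\hat K)\le\rho\}\le\alpha.\tag{9}$$
Compare the joint law of $K$ and the data with $\pi\otimes N(0,I)^{\otimes n}$. Data processing gives, for any estimator,
$$\mathbb P(\ell\le\rho)\log(1/\alpha)\le C_0m+\log2 .$$
It therefore suffices to establish (9) with $C_0$ absolute, $\alpha\le e^{-2(C_0+1)m}$ and $\rho=cm/n$.

**Case 1: $p\ge m/2$.** Let $K^{-1}=\operatorname{diag}(\sigma_i)$, with the $\sigma_i$ independent and uniform on $[1,1+n^{-1/2}]$. The first condition in (9) holds. By Hadamard's inequality and (2),
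$$\ell(K,\hat K)\ge\sum_i\big((\sigma_i\hat K_{ii})^{1/2}-1\big)^2 .$$
For $\eta\le1/2$, each summand is at most $\eta^2/n$ with probability at most $32\eta$. If $\ell\le\eta^2p/(2n)$, at least half the summands are that small. This has probability at most $2^p(32\eta)^{p/2}$. A small absolute $\eta$ suffices.

**Case 2: $|E|\ge m/2$.**

*A bipartite subgraph.* If $k=\sqrt m$, order the vertices by nondecreasing degree. A vertex with $d$ later neighbours then has $d^2\le2|E|$. Otherwise, use the elimination order of Section 4. In both cases each vertex has at most $2k$ later neighbours.

A random partition shows that the vertices can be divided into *children* and *parents* so that at least $|E|/4$ edges join a child to a later parent. Call a parent *heavy* if it meets at least $2k$ of these edges, and *light* otherwise. Keep either the edges at heavy parents or those at light parents, whichever are more numerous. At least $m/16$ edges remain. Let $N_j$ be the set of children still joined to parent $j$.

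*The prior.* We generate a matrix $B$, with rows indexed by children and columns $b_j$ indexed by parents. Put $\gamma^2=c_1/n$. In decreasing order of $j$, draw $b_j\sim N(0,\gamma^2P_{U_j})$, where $U_j\subseteq\mathbb R^{N_j}$ is chosen as follows.

- In the heavy case, $U_j$ consists of the vectors orthogonal to all columns already drawn. At most $k$ of those columns have support meeting $N_j$. Indeed, if $k=\sqrt m$ there are at most $k/2$ heavy parents. Otherwise, two parents with a common child are adjacent in the chordal supergraph. So $\dim U_j\ge|N_j|/2$, and $B^TB$ is diagonal.
- In the light case, $U_j=\mathbb R^{N_j}$. Every row and column has at most $2k$ nonzero entries, and these are independent $N(0,\gamma^2)$. By [1], $\mathbb E\|B\|\le C\gamma(\sqrt k+\sqrt{\log p})$, which is at most $1/4$ for small $c_1$. We condition on $\|B\|\le1/2$, an event of probability at least $1/2$.

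With children as block 1 and parents as block 2, set
$$K=\begin{pmatrix}I&-B\\-B^T&I+\operatorname{diag}(B^TB)\end{pmatrix}\in L_G,\qquad\Theta=I+\operatorname{diag}(B^TB)-B^TB .$$
In both cases $\|\Theta-I\|\le1/4$ and $\|\Theta-I\|_F\le\|B\|_F$. Thus $K\succ0$. The parent vector $x^{(2)}$ has precision $\Theta$, and the children are $N(Bx^{(2)},I)$ given the parents. Hence
$$2\,\mathrm{KL}\big(N(0,K^{-1})\|N(0,I)\big)=D(\Theta^{-1})+\operatorname{tr}(B\Theta^{-1}B^T)\le C\|B\|_F^2 .$$
Since $\mathbb E_\pi\|B\|_F^2\le2\gamma^2m$, the first condition in (9) holds.

*Small-ball bound.* Fix $\hat K$, and put $\hat B=-\hat K_{11}^{-1}\hat K_{12}$. Let $\Pi$ be the spectral projection of $\hat K_{11}$ onto the eigenvalues at least $1/2$. The chain rule for relative entropy gives
$$\ell(K,\hat K)\ge D(\hat K_{11})+\|\hat K_{11}^{1/2}(B-\hat B)\Theta^{-1/2}\|_F^2\ge\tfrac18\operatorname{tr}(I-\Pi)+\tfrac25\|\Pi(B-\hat B)\|_F^2 .$$

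Let $\rho=\eta m/n$ with $\eta\le2^{-10}$. The event $\ell\le\rho$ is empty unless $\operatorname{tr}(I-\Pi)\le8\rho$, so assume this. Put $\tau_j=\operatorname{tr}(\Pi P_{U_j})$. Each child lies in at most $2k$ of the sets $N_j$, so
$$\sum_j\tau_j\ge\sum_j\dim U_j-2k\operatorname{tr}(I-\Pi)\ge\frac m{32}-16\eta m\ge\frac m{64}.$$
Work with the law of $B$ before conditioning. Given the columns already drawn, for any $\lambda>0$,
$$\mathbb E\,e^{-\lambda\|\Pi(b_j-\hat b_j)\|^2/\gamma^2}\le\det(I+2\lambda\Pi P_{U_j}\Pi)^{-1/2}\le(1+2\lambda)^{-\tau_j/2}.$$
The last step uses $1+2\lambda s\ge(1+2\lambda)^s$ for $s\in[0,1]$.

Iterate over $j$ and apply Markov's inequality with $\lambda=c_1/\eta$. Allowing a factor $2$ for the conditioning,
$$\pi\{\ell\le\rho\}\le\pi\{\|\Pi(B-\hat B)\|_F^2\le3\rho\}\le2e^{3m}(1+2c_1/\eta)^{-m/128}.$$
A small absolute $\eta$ gives the required $\alpha$. ∎

## 7. The threshold for finite risk

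*Proof of Theorem 3, lower bound.* Let $q=\nu(G)>n$, and let $A$ be as in the definition of $\nu$. In a suitable orthonormal basis, $A=0_q\oplus A_0$ with $A_0\succ0$. Choose a linear map $M\mapsto B(M)$ from $\mathrm{Sym}_q$ to $L_G$ such that the upper left block of $B(M)$ is $M$. Put
$$K_{t,M}=t^2A+B(M),\qquad\Lambda_t=I_q\oplus t^{-1}I .$$
As $t\to\infty$, we have $\Lambda_tK_{t,M}\Lambda_t\to M\oplus A_0$. So, uniformly over $M$ in compact sets of positive definite matrices:

- $K_{t,M}\succ0$ for large $t$;
- the law of the sample $(\Lambda_t^{-1}x_i)$ converges in total variation to $N(0,M^{-1}\oplus A_0^{-1})^{\otimes n}$;
- $\log\det K_{t,M}=\log\det M+c_t+o(1)$, where $c_t$ does not depend on $M$.

In the limit, the model thus contains an unrestricted $q$-dimensional Gaussian model.

Take $M=O\operatorname{diag}(1,\dots,1,1/\varepsilon)O^T$, with $O$ Haar distributed on the orthogonal group. Let $\mu_\varepsilon$ be the resulting mixture law of a $q\times n$ sample from $N(0,M^{-1})$. This law is orthogonally invariant. It is therefore obtained from the law of its $n\times n$ Gram matrix by a Markov kernel that does not depend on $\varepsilon$.

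The Gram matrix has the form $W+\varepsilon vv^T$. Here $W$ is Wishart with $q-1\ge n$ degrees of freedom, and $v$ is an independent standard Gaussian vector. The matrix $W$ has a density, and translation is continuous in $L^1$. So $\mu_\varepsilon$ converges in total variation to some $\mu_0$ as $\varepsilon\to0$.

Suppose an estimator has $\mathbb P_K(\ell\le\rho)\ge\beta>0$ for all $K$. The inequality $\ell\le\rho$ implies $|\log\det\hat K-\log\det K|\le b$ for some $b=b(\rho,p)$. Choose $N>2/\beta$ values $\varepsilon_j$ whose logarithms are more than $2b+2$ apart, with each $\mu_{\varepsilon_j}$ within $\beta/4$ of $\mu_0$. The events
$$\big\{|\log\det\hat K-c_t+\log\varepsilon_j|\le b+1\big\},\qquad j=1,\dots,N,$$
are disjoint. For large $t$, the $j$th event has probability at least $\beta$ under the $j$th mixture, and all $N$ mixtures lie within $\beta/2$ of a single law. Under that law each event has probability at least $\beta/2$. This contradicts $N>2/\beta$. ∎

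*Proof of Theorem 3, upper bound.* Let $n\ge\mathrm{gd}(G)$. Let $\mathcal L$ be the closure, in the Grassmannian, of all whitened versions of $L_G$. Every $L\in\mathcal L$ contains $I$ and has the following property: for each $M\succeq0$ there is $Y\in\mathbb R^{p\times n}$ with $YY^T-M\perp L$. Indeed, the property holds for $L_G$ and is invariant under congruence. It passes to limits because $I\in L$ forces $\|Y\|_F^2=\operatorname{tr}M$.

The polynomial map $Y\mapsto\operatorname{proj}_L(YY^T)$ thus has an image with nonempty interior. By Sard's theorem its differential is onto somewhere, and hence almost everywhere. Surjectivity at $Y$ means that no nonzero $A\in L$ has $AY=0$. Therefore
$$\lambda(L)=\min\{\operatorname{tr}(AZZ^T)/n:\ A\in L,\ A\succeq0,\ \operatorname{tr}A=1\}>0\quad\text{almost surely.}$$

The function $\lambda$ is lower semicontinuous in $L$. So if $L_j\to L$ in $\mathcal L$, then $\mathbb P(\lambda(L_j)\le1/j)\to0$. By compactness of $\mathcal L$, there is $\eta>0$ with $\mathbb P(\lambda(L)\le\eta)\le1/8$ for all $L\in\mathcal L$.

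With probability at least $3/4$, we have both $\lambda(L)>\eta$ and $\operatorname{tr}(ZZ^T)/n\le8p$. The whitened objective is then at least $\eta\operatorname{tr}M-\log\det M$ at every $M$, and at most $8p$ at $M=I$. Its minimizer therefore exists and lies in a fixed compact set of positive definite matrices, on which $D$ is bounded. ∎

*Proof of the Corollary.* Taking $A=0$ shows that the complete graph on $q$ vertices has $\nu=q$.

Next we recall Colin de Verdière's example [7]. Take vertices $(i,j)$ with $i,j\ge0$ and $i+j<q$, and form a triangle on each triple $(i,j),(i,j+1),(i+1,j)$. The quadratic form
$$\sum(x_{i+1,j}-x_{i,j}-x_{i,j+1})^2$$
has a $q$-dimensional kernel, with coordinates $y_j=x_{0,j}$. On this kernel, $x_{i,j}x_{i,j+1}$ equals $y_jy_{j+i+1}$ plus a combination of monomials $y_ay_b$ with $|a-b|\le i$. By induction, every quadratic form on the kernel is a restriction of one supported on the graph. So $\nu\ge q$.

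This graph is a minor of the $q\times2q$ grid: contract horizontal dominoes arranged like bricks. By minor-monotonicity, a graph with an $s\times s$ grid minor has $\nu\ge\lfloor s/2\rfloor$.

The Corollary now follows from Theorems 1–3 and these known facts:

- Lattices of fixed dimension $d\ge3$ have complete minors of order at least $c_d\sqrt p$ [28].
- With high probability, random cubic graphs have complete minors of order at least $c\sqrt p$ [12].
- Graphs excluding a minor $H$ have square grid minors of side at least $c_H\,\mathrm{tw}$ [9].
- All graphs have square grid minors of side at least $c\,\mathrm{tw}^{1/10}$ [5]. ∎

## 8. What remains open

For a general graph, the results place the onset of finite risk between $\nu(G)$ and $\mathrm{gd}(G)$, and the onset of the optimal rate between $\nu(G)$ and $Ck(G)$. I do not know whether these two onsets always agree up to logarithmic factors, or whether the term $\log p$ in $k(G)$ is needed. The upper bounds control quantiles of the loss; bounds on its expectation are not proved here.
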